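\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Wo}{\mathring{\mathfrak W}}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[The sharp rate of heterogeneous localization]{Harmonic measure and the sharp rate of heterogeneous localization for nonlocal problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

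\begin{document}

\begin{abstract}
In a nonlocal model with heterogeneous localization, the range of interaction shrinks to zero at the boundary, so that a classical Dirichlet condition can be imposed. We determine how fast it must shrink for the model to see the boundary as the Laplacian does. For a smooth range of interaction of size $q(\dist(x,\partial\Om))$, the measure representing the nonlocal solutions is equivalent to harmonic measure on every bounded domain if and only if $\int_0^1(q(r)/r)^4\,dr/r<\infty$. No regularity of the boundary is assumed. Under this condition, solutions with bounded measurable data converge uniformly, at second order, to the harmonic solution. The nonlocal Dirichlet problem is then solvable with $L^2$ data on Lipschitz domains, and the geometric characterization of $L^p$ solvability for the Laplacian carries over. When the integral diverges, the two measures are mutually singular on an explicit domain. For the linear rate, even Makarov's dimension theorem fails.
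\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the Dirichlet problem for nonlocal energies whose range of interaction vanishes at the boundary. Let $d\ge2$, let $\Om\subset\R^d$ be a bounded connected open set, and write $\delta(x)=\dist(x,\partial\Om)$. Nothing is assumed about $\partial\Om$. We call $\eta\in C^\infty(\Om)$ a \emph{horizon} if, for some constant $\Lambda$,
\begin{equation}\label{horizon}
0<\eta\le\tfrac12\delta,\qquad |\nabla\eta|\le\tfrac12,\qquad \delta^j|\nabla^j\eta|\le\Lambda\eta\quad(1\le j\le7).
\end{equation}
The associated energy is
\[
\E(u,v)=(d+2)\int_\Om\frac1{\eta(x)^2}\fint_{B(x,\eta(x))}(u(y)-u(x))(v(y)-v(x))\,dy\,dx .
\]
Let $\Wo$ be the completion of $C_c^{0,1}(\Om)$ in the norm $(\|u\|_{L^2}^2+\E(u,u))^{1/2}$. For each Lipschitz function $\phi$ on $\R^d$, the energy has a unique minimizer $u$ in $\phi+\Wo$. As shown in Section \ref{prelim}, there are probability measures $\omega_\eta^x$ on $\partial\Om$ such that
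\[
u(x)=\int_{\partial\Om}\phi\,d\omega^x_\eta .
\]
The same construction with the Dirichlet integral in place of $\E$ gives the harmonic measure $\omega^x$. The null sets of $\omega_\eta^x$ are the parts of the boundary that the nonlocal model does not see. Our goal is to decide when they are the same as for the Laplacian.

The question comes from peridynamics and nonlocal diffusion, where one wants to keep long-range interactions in the bulk and prescribe data on $\partial\Om$ alone \cite{TTD}. Tian and Du \cite{TD} showed that this is possible for $\eta$ proportional to $\delta$, by proving a trace theorem. Du, Mengesha and Tian \cite{DMT} extended the theorem to the spaces $\mathfrak W^{s,p}$, solved the corresponding variational problems, and asked about other rates of localization. Scott and Du \cite{SD1,SD2} developed a variational theory for horizons
\begin{equation}\label{SDform}
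\eta=\eps\,q(\lambda).
\end{equation}
Here $\eps>0$ is small and $\lambda$ is a \emph{generalized distance}: it is smooth, comparable to $\delta$, and $|\nabla^j\lambda|\le C_j\delta^{1-j}$. They found that the boundary term in Green's identity is the classical one for $q(r)\sim r^N$ with $N\ge2$, but not for $N=1$. Convergence rates and discretizations are studied in \cite{HST,CLQ}, and boundary regularity for related operators in \cite{Chan,Svi}. The theory of \cite{TD,DMT,SD1,SD2} is set on Lipschitz domains, with data in a fractional Sobolev space. It leaves open what happens for rougher data or rougher boundaries, and which rate of localization is then needed.

The answer is given by one integral. Put
\[
\vartheta(r)=\sup\Big\{\frac{\eta(x)}{\delta(x)}:\ \delta(x)\le r\Big\},\qquad
I(\eta)=\int_0^{\diam\Om}\vartheta(r)^4\,\frac{dr}r .
\]

\begin{thm}[Comparison with harmonic measure]\label{main}
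Let $\Om\subset\R^d$ be any bounded domain, and let $\eta$ be a horizon with $I(\eta)<\infty$.
\begin{enumerate}
\item For every $x\in\Om$, the measures $\omega_\eta^x$ and $\omega^x$ are mutually absolutely continuous.
\item For every $p>1$ there is $C=C(p,\Om,\eta)$ such that, for all $x\in\Om$ and all Borel $f\ge0$,
\[
\int f\,d\omega_\eta^x\le C\Big(\int f^p\,d\omega^x\Big)^{1/p}.
\]
\item There is $C=C(d,\Lambda)$ such that, for every bounded Borel $f$,
\[
\sup_{x\in\Om}\Big|\int f\,d\omega^x_\eta-\int f\,d\omega^x\Big|\le C\,I(\eta)^{1/2}\sup|f| .
\]
\end{enumerate}
\end{thm}

The condition cannot be weakened. Call a positive $q\in C^\infty(0,\infty)$ a \emph{profile} if $q(r)/r$ is nondecreasing and $r^j|q^{(j)}(r)|\le C_jq(r)$ for all $j$. For a profile $q$ and small $\eps$, formula \eqref{SDform} defines a horizon, with $\Lambda$ independent of $\eps$.

\begin{thm}[Singular boundary measures]\label{sharp}
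For each $d\ge2$ there are a bounded domain $\Om\subset\R^d$ and a generalized distance $\lambda$ with the following property. If $q$ is a profile with $\int_0^1(q(r)/r)^4\,dr/r=\infty$, then for all small $\eps>0$ the horizon \eqref{SDform} satisfies $\omega_\eta^x\perp\omega^x$.

For $d=2$ the domain is a quasidisk. If in addition $q(r)=r$, then $\omega_\eta^x$ is carried by a set of Hausdorff dimension less than one.
\end{thm}

The two theorems together identify the admissible rates.

\begin{coro}\label{iff}
For $d\ge2$ and a profile $q$, the following are equivalent.
\begin{enumerate}
\item $\int_0^1(q(r)/r)^4\,dr/r<\infty$.
\item For every bounded domain in $\R^d$, every generalized distance and all small $\eps$, the measures $\omega^x_{\eps q(\lambda)}$ and $\omega^x$ are mutually absolutely continuous.
\item For every bounded domain in $\R^d$ and every generalized distance, $\omega^x_{\eps q(\lambda)}\to\omega^x$ in total variation as $\eps\to0$.
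\end{enumerate}
When these hold, the error in \textup{(3)} is $O(\eps^2)$, uniformly in $x$.
\end{coro}

Thus a profile equal to $r|\log r|^{-\beta}$ near $0$ is admissible exactly when $\beta>1/4$. Every superlinear power is admissible, and the linear rate is not.

Theorem \ref{main} transfers the known structure of harmonic measure to the nonlocal model. For instance, in the plane $\omega_\eta^x$ is carried by a set of dimension at most one \cite{JW}. On a simply connected planar domain it gives no mass to sets of smaller dimension \cite{Mak}; by Theorem \ref{sharp}, this last statement is false for the linear rate. As an application we treat unbounded data. The terms in the next statement are recalled in Section \ref{appl}.

\begin{thm}[The Dirichlet problem with $L^p$ data]\label{Lp}
Let $\eta$ be a horizon on $\Om$ with $I(\eta)<\infty$.
\begin{enumerate}
\item If $\Om$ is a Lipschitz domain, the nonlocal Dirichlet problem is solvable in $L^2(\partial\Om)$.
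\item Let $d\ge3$, and let $\Om$ have an Ahlfors regular boundary and interior corkscrews. The nonlocal Dirichlet problem is solvable in $L^p(\partial\Om)$ for some $p<\infty$ if and only if $\partial\Om$ is uniformly rectifiable and $\Om$ satisfies the weak local John condition.
\end{enumerate}
\end{thm}

For the Laplacian, (1) is due to Dahlberg \cite{Dah} and (2) to Azzam, Hofmann, Martell, Mourgoglou and Tolsa \cite{AHMMT}, and we use both results. For the fractional Laplacian with exterior data, a version of (1) was recently proved in \cite{CFR}.

The closest precedent for Theorems \ref{main} and \ref{sharp} is the perturbation theory of elliptic measure. It includes the square Dini condition of Fabes, Jerison and Kenig \cite{FJK}, the Carleson condition of Fefferman, Kenig and Pipher \cite{FKP}, and the singular examples of Caffarelli, Fabes and Kenig \cite{CFK}. The exponent four has the same origin. At distance $r$ from the boundary, $\E$ differs from the Dirichlet integral by a relative error $\vartheta(r)^2$. These errors add up in squares, as in Kakutani's theorem on product measures \cite{Kak}.

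That theory uses a boundary comparison principle, and so needs nontangential access to the boundary; see \cite{AHMT} for a general version. Here we instead test convex functions of the nonlocal solution against the classical Green function, and sum the errors over its level sets. This step uses no geometry. Sharpness needs a boundary that is not flat at any scale, because the leading error involves the Hessian of the Green function. We obtain it from a lacunary series, as in Makarov's examples \cite{Mak,Pom}.

Section \ref{prelim} collects interior estimates. Section \ref{carleson} proves the level set inequality, and Section \ref{comparison} proves Theorem \ref{main}. Theorem \ref{sharp} is proved in Section \ref{sharpness} and Theorem \ref{Lp} in Section \ref{appl}. The last section lists the limits of the results.

\section{Some definitions and preliminary estimates}\label{prelim}

We write $\theta=\eta/\delta$ and $I=I(\eta)$. Constants $c,C$ depend on $d$ and $\Lambda$ unless stated otherwise. We say that $\eta$ is \emph{small} if $\sup\theta$ is below a suitable constant of this kind. Since $\delta\le\frac12\diam\Om$,
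\begin{equation}\label{supI}
\sup\theta^4\le I/\log2 .
\end{equation}
Define
\[
\gamma(x,y)=\frac{d+2}{|B_1|}\Big(\frac{\one_{|x-y|<\eta(x)}}{\eta(x)^{d+2}}+\frac{\one_{|x-y|<\eta(y)}}{\eta(y)^{d+2}}\Big),
\]
\[
Lu(x)=\int_\Om\gamma(x,y)(u(x)-u(y))\,dy,\qquad \Gamma(u)(x)=\int_\Om\gamma(x,y)(u(x)-u(y))^2\,dy .
\]
Then $\E(u,v)=\frac12\iint\gamma(x,y)(u(x)-u(y))(v(x)-v(y))\,dy\,dx$, and this equals $\int v\,Lu$ when $v$ has compact support. If $\gamma(x,y)>0$, then $|x-y|<2\eta(x)$ and $\frac12\le\eta(y)/\eta(x)\le2$. Let $P$ be the averaging operator with kernel $p(x,y)=\gamma(x,y)/\int\gamma(x,y')\,dy'$. The equation $Lu=0$ means $u=Pu$.

Fix a radial probability density $\psi\in C_c^\infty(B_1)$, positive on $\overline{B_{1/2}}$, and put $\psi_{x,r}(y)=r^{-d}\psi((y-x)/r)$. The operator $\K v(x)=\int\psi_{x,\eta(x)}v$ is the boundary-localized convolution of \cite{SD1}.

\begin{lem}\label{basic}
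We have $\E(v,v)\le C\|\nabla v\|_{L^2}^2$ for $v\in H^1(\Om)$, and
\begin{equation}\label{Kest}
|v-\K v|+\eta|\nabla\K v|\le C\eta\,\Gamma(v)^{1/2}\qquad\text{for } v\in L^2(\Om).
\end{equation}
Hence $H_0^1(\Om)\subset\Wo$ and $\K\Wo\subset H^1_0(\Om)$. Moreover, $\|v\|_{L^2}^2\le C(\diam\Om)^2\E(v,v)$ on $\Wo$.
\end{lem}

\begin{proof}
For $|z|<1$ and $0\le t\le1$, the map $x\mapsto x+t\eta(x)z$ is a bijection of $\Om$ with Jacobian $1+tz\cdot\nabla\eta\in[\frac12,\frac32]$. Integrating $\nabla v$ along the segment from $x$ to $x+\eta(x)z$ gives the first bound.

The kernel of $\K$ has integral one and is supported in $B(x,\eta(x))$. It is $O(\eta^{-d})$, with $x$-gradient $O(\eta^{-d-1})$. This gives \eqref{Kest}. The rest follows because $\K$ preserves compactness of the support, using the Poincar\'e inequality in $H_0^1$.
\end{proof}

Let $N(x)$ be the ball of radius $10$ about $x$ for the length element $|dx|/\eta$. On this ball $\eta\approx\eta(x)$. If $\gamma(x,y)>0$, then $x$ and $y$ are at distance at most $2$ in this metric.

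\begin{lem}\label{step}
If $u\in L^1_{\rm loc}(\Om)$ and $Lu=0$, then $u$ is locally Lipschitz and
\[
|\nabla u(x)|^2\le C\fint_{N(x)}\Gamma(u)\quad\text{a.e.}
\]
If also $u\ge0$, then $u(y)\le Cu(x)$ for $y\in N(x)$.
\end{lem}

\begin{proof}
We have $p(x,y)\le C\eta(x)^{-d}$, with the reverse inequality when $|x-y|<\eta(x)$. So for $y\in N(x)$, the kernel $p(y,\cdot)$ is at most $C$ times the kernel of $P^i$ at $x$, for some bounded $i$. This gives the last assertion.

Along each ray from $x$, the function $|x-y|-\eta(y)$ increases at rate at least $\frac12$. Hence $\int|p(x,y)-p(x',y)|\,dy\le C|x-x'|/\eta(x)$ for $x'$ near $x$. Therefore $\eta(x)|\nabla u(x)|$ is bounded by $C$ times the oscillation of $u$ on the metric ball of radius $3$. Since $u=Pu$, this is bounded by $C$ times the mean oscillation on the ball of radius $5$. Cover that ball by boundedly many overlapping Euclidean balls $B(y,\eta(y)/4)$. On each of them $\gamma\ge c\eta^{-d-2}$, so the mean oscillation is at most $C\eta(x)(\fint_{N(x)}\Gamma(u))^{1/2}$.
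\end{proof}

By Lemma \ref{basic}, for Lipschitz $\phi$ there is a unique $u\in\phi+\Wo$ with $\E(u,v)=0$ for all $v\in\Wo$. We call it the solution with data $\phi$. It satisfies $Lu=0$.

\begin{lem}\label{dirichlet}
\begin{enumerate}
\item The solution with data $\phi$ belongs to $\phi+H_0^1(\Om)$.
\item There are probability measures $\omega_\eta^x$ on $\partial\Om$ with $u(x)=\int\phi\,d\omega_\eta^x$. For $x$ in a compact set they are uniformly comparable to one another.
\item Let $\Sigma\subset\Om$ be compact, and let $0\le U\in C(\overline\Om)$ satisfy $LU\ge-a\one_\Sigma$ with $a\ge0$. Then $\int U\,d\omega^x_\eta\le C(a+\sup_{N(x)}U)$, with $C=C(x,\Om,\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{step}, $v=u-\phi$ lies in $H^1(\Om)$. By Lemma \ref{basic}, $\K v\in H_0^1$ and $(v-\K v)/\delta\in L^2$. A function in $H^1$ whose quotient by $\delta$ is in $L^2$ belongs to $H_0^1$, as one sees by cutting off. So $v\in H_0^1$.

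(2) If $\phi\ge0$ on $\partial\Om$, then $u_-\in H_0^1$, and testing with $u_-$ gives $u\ge0$. The Riesz representation theorem provides $\omega_\eta^x$, and Lemma \ref{step} gives the comparability.

(3) Let $\phi$ be Lipschitz with $\phi<U$ on $\partial\Om$. Take an exhaustion $\Om_i\Subset\Om$, and let $u_i$ minimize the energy among functions equal to $\phi$ outside $\Om_i$. Then $u_i\to u$ in $L^2$. For large $i$, the function $v=(u_i-U)_+$ vanishes outside $\Om_i$, so
\[
\E(v,v)\le\int v\,L(u_i-U)\le a\int_\Sigma v .
\]
Thus $\|(u-U)_+\|_{L^2}\le Ca$. Now use $u=Pu$ and let $\phi$ increase to $U$ on $\partial\Om$.
\end{proof}

The next lemma compares $L$ with $-\Delta$. Its first part writes the nonlocal form in terms of a flux, in the spirit of the peridynamic stress \cite{LS}. Set
\[
[g]_n(x)=\sum_{j=1}^n\delta(x)^j\sup_{B(x,2\eta(x))}|\nabla^jg| .
\]

\begin{lem}\label{consistency}
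Let $\eta$ be small and $g\in C^\infty(\Om)$.
\begin{enumerate}
\item If $g\in H^1$, there is a vector field $J[g]$ with $\E(g,v)=\int J[g]\cdot\nabla v$ for all $v\in H^1(\Om)$, and
\[
|J[g]-\nabla g|\le C\theta^2\delta^{-1}[g]_3 .
\]
\item We have
\[
|Lg+\Delta g|\le C\theta^2\delta^{-2}[g]_4,\qquad |Lg+\Delta g-L_2g|\le C\theta^4\delta^{-2}[g]_6 ,
\]
where the differential operator $L_2$ is defined, for $v\in C_c^\infty(\Om)$, by
\[
\int vL_2g=\frac1{2(d+4)}\int\eta^2\Big(\nabla^2g:\nabla^2v+\nabla g\cdot\nabla\Delta v+\nabla v\cdot\nabla\Delta g+\tfrac12\Delta g\,\Delta v\Big).
\]
\end{enumerate}
In particular, for harmonic $g$,
\begin{equation}\label{L2}
2(d+4)L_2g=\nabla^2\eta^2:\nabla^2g-\Delta(\nabla\eta^2\cdot\nabla g).
\end{equation}
\end{lem}

\begin{proof}
(1) Write both differences in $\E(g,v)$ as integrals along segments, and change variables as in Lemma \ref{basic}. This gives
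\[
J[g](y)=(d+2)\fint_{B_1}\int_0^1\!\!\int_0^1\frac{z\,\big(z\cdot\nabla g(y+(t'-t)\eta(x)z)\big)}{1+tz\cdot\nabla\eta(x)}\,dt'\,dt\,dz ,
\]
where $x$ solves $x+t\eta(x)z=y$. By \eqref{horizon}, $\eta(x)=\eta(y)(1+O(\theta))$ and $\nabla\eta(x)=\nabla\eta(y)+O(\theta^2)$. So, up to $O(\theta^2\delta^{-1}[g]_3)$, the integrand equals
\[
z\,\big(z\cdot\nabla g+(t'-t)\eta\,\nabla^2g[z,z]-t(z\cdot\nabla\eta)(z\cdot\nabla g)\big),
\]
with all functions evaluated at $y$. The first term contributes $\nabla g(y)$. The others are odd in $z$.

(2) Fix $x$ and rescale so that $\delta(x)=1$. Write $\eta=\theta_0\eta_1$ with $\theta_0=\theta(x)$. Substituting $z=(x-y)/\eta(y)$ in the second half of $\gamma$, we find
\[
Lg(x)=(d+2)\theta_0^{-2}\fint_{B_1}\mathcal F(\theta_0z)\,dz,
\]
where
\[
\mathcal F(\zeta)=\frac{g(x)-g(x+\eta_1(x)\zeta)}{\eta_1(x)^2}+\frac{g(x)-g(Y)}{\eta_1(Y)^2(1+\zeta\cdot\nabla\eta_1(Y))},\qquad Y+\eta_1(Y)\zeta=x .
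\]
We have $\mathcal F(0)=0$ and $|\nabla^n\mathcal F|\le C[g]_n(x)$ for $|\zeta|\le\theta_0$ and $1\le n\le6$. The odd terms of the Taylor expansion integrate to zero. This gives both estimates, with some differential operators in place of $-\Delta$ and $L_2$.

To identify these operators, replace $\eta$ by $\eps\eta$ and expand $\E(g,v)$ in $\eps$ for $v\in C_c^\infty$. By Pizzetti's formula,
\[
\fint_{B(x,r)}f=f+\frac{r^2\Delta f}{2(d+2)}+\frac{r^4\Delta^2f}{8(d+2)(d+4)}+O(r^6).
\]
Applied to $f=(g-g(x))(v-v(x))$, it gives the stated expressions. Formula \eqref{L2} follows by integration by parts.
\end{proof}

\begin{lem}\label{locbdd}
Let $\eta$ be small and $B=B(x_0,\delta(x_0)/40)$. If $w\ge0$ is continuous and $Lw\le a$ in $B$, with $a\ge0$, then
\[
w(x_0)\le C\fint_Bw+C\delta(x_0)^2a .
\]
\end{lem}

\begin{proof}
Rescale so that $\delta(x_0)=1$. Then $\eta\approx\eta_0:=\eta(x_0)$ on $B(x_0,\frac12)$. Let $r_0=M\eta_0$, with $M$ a large constant, and put $\bar w(x)=\int\psi_{x,r_0}w$ and $r(x)=\frac14\dist(x,\partial B)$.

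Suppose $x\in B$ and $r=r(x)\ge r_0$. Let $g$ be the radial solution of $-\Delta g=\psi_{x,r_0}-\psi_{x,r}$ supported in $\overline{B(x,r)}$. Then $g\ge0$, $\int g\le C$, and $|\nabla^jg(y)|\le C(r_0+|y-x|)^{2-d-j}$ for $1\le j\le4$. Since $\int w\,Lg=\int g\,Lw\le Ca$, Lemma \ref{consistency}(2) gives
\begin{align*}
\bar w(x)&\le\int\psi_{x,r}w+Ca+C\eta_0^2\int_{B(x,3r/2)}\frac{w(y)\,dy}{(r_0+|y-x|)^{d+2}}\\
&\le Cr^{-d}\int_Bw+Ca+CM^{-2}\sup_{B(x,2r)}\bar w .
\end{align*}
If $r_0/2\le r(x)<r_0$, then directly $\bar w(x)\le Cr(x)^{-d}\int_Bw$.

Let $Q$ be the supremum of $r(x)^d\bar w(x)$ over the points of $B$ with $r(x)\ge r_0/2$. As $r(x')\ge r(x)/2$ for $x'\in B(x,2r(x))$, we get $Q\le C\int_Bw+Ca+CM^{-2}Q$. Fix $M$ so that the last term can be absorbed. Since $\eta$ is small, $r(x_0)\ge r_0$. Finally, $w(x_0)\le Pw(x_0)+Ca\le C\bar w(x_0)+Ca$.
\end{proof}

\section{A Carleson-type inequality on arbitrary domains}\label{carleson}

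Let $\eta$ be small. Fix $x\in\Om$ and $0<\varrho\le\frac1{20}$, and put $\psi_x=\psi_{x,\varrho\delta(x)}$. Let $G\in H_0^1(\Om)$ solve $-\Delta G=\psi_x$. This Green function is smooth, positive and bounded. The error made in using it for $L$ is recorded by the measure
\[
d\m=\frac{|J[G]-\nabla G|^2}{G}\,dy .
\]
Constants in this section may depend on $\varrho$, but not on $x$ or $\Om$.

\begin{prop}\label{embedding}
Let $h\in H^1(\Om)$ be positive, bounded and harmonic, and let $0\le\beta<1$. Then
\[
\int_\Om h^\beta\,d\m\le C_\beta\,I\,h(x)^\beta .
\]
In particular, $\m(\Om)\le CI$.
\end{prop}

\begin{proof}
Rescale so that $\diam\Om=1$. For every $y\in\Om$, with $B_y=B(y,\delta(y)/2)$, we have
\begin{equation}\label{Gest}
\sup_{B_y}G\le C\inf_{B_y}G,\qquad |\nabla G|\le\frac{CG}\delta,\qquad [G]_3(y)^2\le C\delta(y)^2\fint_{B_y}|\nabla G|^2 .
\end{equation}
Away from the support of $\psi_x$, these are standard facts about harmonic functions. Near the support, $G$ is the sum of a nonnegative harmonic function and the Green potential of $\psi_x$ in $B(x,\delta(x))$. There $G\ge c\,\delta(x)^{2-d}$. Also $\fint_{B(x,\delta(x)/10)}|\nabla G|^2\ge c\,\delta(x)^{2-2d}$, because $\nabla G$ has unit flux through spheres around the support. These two lower bounds absorb the contribution of the potential.

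Next, compare $G$ with the potential of $\psi_x$ in $B(x,2)$ and use $\delta(y)\le\delta(x)+|x-y|$. This gives
\begin{equation}\label{Gupper}
G\le C\delta^{1-d}.
\end{equation}

Let $d\nu=|\nabla G|^2G^{-1}dy$. By Lemma \ref{consistency}(1), \eqref{Gest}, Harnack's inequality and Fubini's theorem,
\begin{equation}\label{mnu}
\int h^\beta\,d\m\le C\int\vartheta(2\delta)^4h^\beta\,d\nu .
\end{equation}
For $t>0$, test the equation for $G$ with $\Theta(G)h$, where $\Theta(s)=\min\{(s-t)_+,t\}$. The term $\int\Theta(G)\nabla G\cdot\nabla h$ vanishes, since $\Theta(G)\nabla G$ is the gradient of a function in $H_0^1$. By the mean value property,
\[
\int_{\{t<G\le2t\}}|\nabla G|^2h=\int\psi_x\Theta(G)h\le t\,h(x).
\]
Thus $\int_{A_j}h\,d\nu\le h(x)$ for each of the sets $A_j=\{2^j<G\le2^{j+1}\}$, $j\in\mathbb Z$. The same argument with $h=1$ gives $\nu(A_j)\le1$. By H\"older's inequality,
\begin{equation}\label{level}
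\int_Eh^\beta\,d\nu\le h(x)^\beta\nu(E)^{1-\beta}\qquad\text{for }E\subset A_j .
\end{equation}

It remains to see that $\delta$ is small on most of $A_j$ when $|j|$ is large. For $j\ge0$, \eqref{Gupper} gives $\delta\le C2^{-j/(d-1)}$ on $A_j$. For $j<0$, the second estimate in \eqref{Gest} gives
\[
\nu\big(A_j\cap\{\delta>2^{j/4}\}\big)\le C2^j\,2^{-j/2}|\Om|\le C2^{j/2}.
\]
By \eqref{level}, the right side of \eqref{mnu} is therefore at most $Ch(x)^\beta$ times
\[
\sum_{j\ge0}\vartheta\big(C2^{-j/(d-1)}\big)^4+\sum_{j<0}\vartheta\big(2^{1+j/4}\big)^4+\sup\theta^4\sum_{j<0}2^{j(1-\beta)/2}.
\]
This is at most $C_\beta I$, by the monotonicity of $\vartheta$ and \eqref{supI}.
\end{proof}

\section{Comparison with harmonic measure}\label{comparison}

\subsection{A convexity inequality}
We keep the notation of Section \ref{carleson}. As in Moser's method \cite{Mos}, a convex function of a solution is a strict subsolution. The strictness pays for the terms that are linear in the flux error.

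\begin{prop}\label{convex}
Let $\eta$ be small, and let $u$ be the solution with Lipschitz data $\phi$, where $\inf\phi>0$. Let $F(t)=t^p$ with $p>1$, or $F(t)=-\log t$. Then, with constants depending also on $F$ and $\varrho$,
\begin{equation}\label{convexineq}
\int\psi_xF(u)+c\int G\,F''(u)|\nabla u|^2\le\int F(\phi)\,d\omega^x+C\int\frac{F'(u)^2}{F''(u)}\,d\m .
\end{equation}
\end{prop}

\begin{proof}
The function $u$ lies between two positive constants, and $F(u)\in F(\phi)+H_0^1$ by Lemma \ref{dirichlet}. Subtracting from $F(u)$ the harmonic function with data $F(\phi)$, we get
\begin{equation}\label{green}
\begin{split}
\int\psi_xF(u)-\int F(\phi)\,d\omega^x&=\int\nabla G\cdot\nabla F(u)\\
&=\E(G,F(u))+\int(\nabla G-J[G])\cdot\nabla F(u).
\end{split}
\end{equation}
Since $F'(u)G\in H_0^1$, we have $\E(u,F'(u)G)=0$. Subtracting this from $\E(G,F(u))$ and using the symmetry of $\gamma$ gives
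\[
\E(G,F(u))=-\iint G(y)\gamma(y,y')\big[F(u(y'))-F(u(y))-F'(u(y))(u(y')-u(y))\big]\,dy'\,dy .
\]
By Lemma \ref{step}, $u(y')\approx u(y)$ whenever $\gamma(y,y')>0$. So the bracket is at least $cF''(u(y))(u(y')-u(y))^2$. Both $G$ and $F''(u)$ are comparable to constants on each set $N(y)$. The gradient bound of Lemma \ref{step} and Fubini's theorem then give
\[
\E(G,F(u))\le-c\int G\,F''(u)\Gamma(u)\le-c'\int G\,F''(u)|\nabla u|^2 .
\]
Apply Young's inequality to the last term of \eqref{green}.
\end{proof}

\subsection{The case of a small integral}

\begin{prop}\label{small}
There is $I_0=I_0(d,\Lambda)>0$ such that the following hold when $I\le I_0$.
\begin{enumerate}
\item For $x\in\Om$ and Borel $E\subset\partial\Om$, put $M=\sup\{\omega^y_\eta(E):|y-x|<\delta(x)/2\}$. Then
\[
\omega^x(E)\le\frac C{\log(1+1/M)},
\]
and $\omega^x(E)=0$ if $M=0$.
\item If also $I\le I_1(p,d,\Lambda)$, then Theorem \ref{main}\textup{(2)} holds with $C=C(p,d,\Lambda)$.
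\item Theorem \ref{main}\textup{(3)} holds.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{supI} we may assume that $\eta$ is small. We work with positive Lipschitz data $\phi$ and the corresponding solution $u$. The estimates extend to Borel data by approximation in $L^1(\omega^x+\omega_\eta^x)$, using Lemma \ref{dirichlet}(2). In (1) and (2) we take $\varrho=\frac1{20}$.

(1) With $F=-\log$, Propositions \ref{convex} and \ref{embedding} give
\[
\int\log\phi\,d\omega^x\le\int\psi_x\log u+CI .
\]
Apply this to the data $1+t\one_E$ to get $\omega^x(E)\log(1+t)\le\log(1+tM)+CI$. Take $t=1/M$, or let $t\to\infty$ if $M=0$.

(2) Put $p_1=(1+p)/2$, $\beta=p_1/p$ and $h(y)=\int\phi^p\,d\omega^y$. The number $A=\sup_\Om u\,h^{-1/p}$ is finite. By convexity $L(u^{p_1})\le0$. We apply in turn Lemma \ref{locbdd}, Proposition \ref{convex} with $F=t^{p_1}$, and Proposition \ref{embedding}:
\[
u(x)^{p_1}\le C\int\psi_xu^{p_1}\le C\int\phi^{p_1}d\omega^x+CA^{p_1}\int h^\beta\,d\m\le C(1+IA^{p_1})\,h(x)^\beta .
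\]
The constants do not depend on $x$. Hence $A^{p_1}\le C+CIA^{p_1}$, and $A\le C$ when $I$ is small.

(3) We may assume $1\le\phi\le2$. Put $h(y)=\int\phi\,d\omega^y$, $w=u-h$ and $A=\sup|w|$. Proposition \ref{convex} with $F=t^2$ gives $\int G|\nabla u|^2\le C_\varrho$. Now use \eqref{green} with $F(t)=t$. Since $\E(G,u)=0$, the average $\tilde w(x)=\int\psi_xw$ satisfies
\begin{equation}\label{avg}
|\tilde w(x)|\le\m(\Om)^{1/2}\Big(\int G|\nabla u|^2\Big)^{1/2}\le C_\varrho I^{1/2}\qquad\text{for all }x\in\Om .
\end{equation}

To remove the averaging, fix $x_0$ and rescale so that $\delta(x_0)=1$. From here on, $C$ does not depend on $\varrho$. By Lemma \ref{consistency}(2) and \eqref{supI}, $|Lw|=|Lh|\le CI^{1/2}$ on $B(x_0,\frac12)$. For a Lipschitz cutoff $\chi$ supported in this ball,
\[
\E(\chi w,\chi w)=\int\chi^2w\,Lw+\frac12\iint\gamma(y,y')\,w(y)w(y')(\chi(y)-\chi(y'))^2\,dy'\,dy .
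\]
It follows that $\int_{B(x_0,1/4)}\Gamma(w)\le C(A+I^{1/2})^2$.

Let $B=B(x_0,\frac1{40})$ and $B'=B(x_0,\frac14)$. The map $v\mapsto v-\tilde v$ has norm at most $C$ from $L^2(B')$ to $L^2(B)$. It also satisfies $\|v-\tilde v\|_{L^2(B)}\le C\varrho\|\nabla v\|_{L^2(B')}$. Apply the first bound to $w-\K w$ and the second to $\K w$. By \eqref{Kest},
\[
\|w-\tilde w\|_{L^2(B)}\le C(\varrho+\sup\theta)(A+I^{1/2}).
\]
Since $L|w|\le|Lw|$, Lemma \ref{locbdd} and \eqref{avg} give
\[
|w(x_0)|\le C(\varrho+\sup\theta)A+C_\varrho I^{1/2}.
\]
Choose $\varrho$ and then $I_0$ so that $C(\varrho+\sup\theta)\le\frac12$, and take the supremum over $x_0$.
\end{proof}

\subsection{The general case}
A finite integral can be made small by changing the horizon away from the boundary. Such a change is harmless.

\begin{lem}\label{modify}
If two horizons $\eta,\eta'$ agree outside a compact subset of $\Om$, then $\omega^x_{\eta'}\le C\omega_\eta^x$, with $C$ independent of $x$.
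\end{lem}

\begin{proof}
Primes denote objects built from $\eta'$. The kernel $\gamma-\gamma'$ is bounded and is supported in $\Sigma\times\Sigma$ for some compact $\Sigma\subset\Om$ with nonempty interior. Let $u,u'$ be the two solutions with the same Lipschitz data $\phi\ge0$. Then $v=u'-u\in H_0^1$, and
\[
\E'(v,v)=(\E-\E')(u,v)\le C\|v\|_{L^2}\sup_\Sigma u .
\]
So $\|u'\|_{L^2(\Sigma)}\le C\sup_\Sigma u$. By Lemma \ref{dirichlet}(2), $u'\le C_0u$ on $\Sigma$, with $C_0\ge1$ independent of $\phi$.

The function $v_1=(u'-C_0u)_+$ lies in $H_0^1$ and vanishes on $\Sigma$. Hence $\E(u',v_1)=\E'(u',v_1)=0$, and $\E(v_1,v_1)\le\E(u'-C_0u,v_1)=0$. Thus $u'\le C_0u$ in $\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (3) is trivial if $I>I_0$, and is Proposition \ref{small}(3) otherwise.

Let $\lambda$ be a generalized distance; one always exists \cite[Chapter VI]{Stein}. Let $\chi$ be smooth and nonincreasing, with $\chi(t)=1$ for $t\le1$ and $\chi(t)=1/t$ for $t\ge2$. Put $\eta'=\eta\,\chi(\lambda/r)$. Since $\vartheta(0+)=0$, we have $\sup\eta'/\delta\to0$ as $r\to0$. So for small $r$ the function $\eta'$ is a horizon, with a constant $\Lambda'$ independent of $r$. Also $I(\eta')\to0$, by dominated convergence.

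Given $p$, choose $r$ so small that all of Proposition \ref{small} applies to $\eta'$. By Lemma \ref{modify}, $\omega_\eta^x$ and $\omega_{\eta'}^x$ are comparable, uniformly in $x$. This proves (2), and hence $\omega_\eta^x\ll\omega^x$. It also shows that Proposition \ref{small}(1) holds for $\eta$, with $C=C(\Om,\eta)$. Together with Lemma \ref{dirichlet}(2), this gives $\omega^x\ll\omega^x_\eta$.
\end{proof}

\section{Sharpness of the condition}\label{sharpness}

We now prove Theorem \ref{sharp}. We construct harmonic functions $h$ that have a systematic drift for $L$, larger than their fluctuation. Their boundary values then separate the two measures. Constants in this section may depend on $d$ and $q$. None of them depends on the integer $N$ introduced below.

\subsection{The domain}
For a small absolute constant $\alpha>0$, define $\varphi$ on the unit disk by
\[
\varphi'(z)=\exp\Big(\alpha\sum_{k\ge1}z^{16^k}\Big).
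\]
Then $(1-|z|^2)|\varphi''/\varphi'|\le C\alpha$. By Becker's criterion \cite{Pom}, $\varphi$ maps the disk conformally onto a bounded quasidisk $D$. The conformal radius $\lambda(\varphi(z))=(1-|z|^2)|\varphi'(z)|$ is a generalized distance on $D$, by Koebe's theorems.

For $d=2$, take $\Om=D$. For $d\ge3$, place $\overline D$ in the open upper half-plane and let
\[
\Om=\{x:\ (x_1,|(x_2,\dots,x_d)|)\in D\}.
\]
Functions on $D$ are regarded as rotationally invariant functions on $\Om$. Their derivatives are given by the planar formulas, plus terms with fewer derivatives and smooth bounded coefficients.

We use the coordinate $\zeta=\xi+is$, $s>0$, and the map $W(\zeta)=\varphi(e^{i\zeta})$. Put
\[
b(\zeta)=\alpha\sum_{k\ge1}e^{i16^k\zeta}.
\]
Then $W'=e^{B}$ with $B'=b'+i$, and $\lambda=2|W'|\sinh s$. Also $s|b'|\le C\alpha$, so $s^2\le\lambda\le s^{1/2}$ for small $s$. At $s=16^{-k}$, the $k$th term of $b'$ dominates the others:
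\[
\frac{s|b'|}\alpha\ge e^{-1}-\sum_{j\ge1}16^{-j}-\sum_{j\ge1}16^je^{-16^j}>0.3 .
\]
Hence, for all $\xi$ and all $k\ge1$,
\begin{equation}\label{lac}
s|b'|\ge\alpha/4\qquad\text{when }|16^ks-1|\le c .
\end{equation}
Let $\eta=\eps q(\lambda)$, so that $\theta\approx\eps q(\lambda)/\lambda\le C\eps$.

\subsection{The harmonic functions}
Put $t_k=\big(q(16^{-2k})/16^{-2k}\big)^2$. Since $q(r)/r$ is monotone and the integral diverges,
\[
T=\sum_{k=1}^Nt_k^2\to\infty\qquad\text{as }N\to\infty .
\]
Since $\lambda\ge s^2$, we have $\eps^2t_k\le C\theta^2$ where $s\approx16^{-k}$. For a parameter $0<\kappa\le\frac12$, define
\[
a_k=\sum_{j=1}^Ne^{-\kappa|k-j|}t_j,\qquad H(\zeta)=\sum_{k\ge1}a_ke^{i16^k\zeta},\qquad h=\re H .
\]
The function $h$ is harmonic in $D$ and continuous on $\overline D$. We have $e^{-\kappa}\le a_{k+1}/a_k\le e^\kappa$ and $\sum a_k^2\le C_\kappa T$, and $a_k\ge t_k$ for $k\le N$.

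Write $a=a(s)=a_k$ for $16^{-k}\le s<16^{1-k}$. Then
\begin{equation}\label{aest}
cs^{1/4}\le a(s)\le C_\kappa,\qquad a(s')\le Ca(s)\max\{s/s',s'/s\}^{1/4}.
\end{equation}
Summing the series term by term gives
\begin{equation}\label{Hest}
s^j|H^{(j)}|\le C_ja\quad(j\ge1),\qquad s\,|H'-ab'/\alpha|\le C\kappa a .
\end{equation}

\begin{lem}\label{drift}
Let $\kappa$ and $\eps$ be small. There are $s_0>0$ and a function $\Phi$ on $D$ such that, for $s\le s_0$, we have $|\Phi|+\lambda|\nabla\Phi|\le C\eps^2a$ and
\[
L(h+\Phi)\ge c\,\frac{\theta^2a}{\lambda^2}-C\,\frac a\lambda .
\]
\end{lem}

\begin{proof}
\emph{Step 1: the leading error has a sign, up to a divergence.} We compute in $D$, where $h$ and $s$ are harmonic, and we take $L_2h$ to be given by \eqref{L2} with planar derivatives. Direct differentiation shows that
\[
s\,\nabla^2\eta^2:\nabla^2h=\dv\big(s\,\nabla^2h\,\nabla\eta^2-\eta^2\,\nabla^2h\,\nabla s+\eta^2\,\nabla^2s\,\nabla h\big)-\nabla^2s[\nabla\eta^2,\nabla h].
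\]
Also $s\Delta\Phi_1=\dv(s\nabla\Phi_1-\Phi_1\nabla s)$ for $\Phi_1=\nabla\eta^2\cdot\nabla h$. Passing to the coordinate $\zeta$, we obtain
\begin{equation}\label{divform}
2(d+4)\,s|W'|^2L_2h=f+\dv_\zeta V_0,\qquad f=-|W'|^2\,\nabla^2s[\nabla\eta^2,\nabla h],
\end{equation}
where $s^j|\nabla_\zeta^jV_0|\le C_j\theta^2a$ for all $j\ge0$.

Let $w$ be the complex coordinate in $D$. For harmonic $s$ and real $A$ we have $\nabla^2s[\nabla A,\nabla h]=8\re(s_{ww}\overline{A_w}\,\overline{h_w})$. Here $s_{ww}=\frac i2B'e^{-2B}$ and $h_w=\frac12e^{-B}H'$. Hence
\[
f=-2|W'|^{-2}\re\big(iB'\,\overline{H'}\;\overline{(\eta^2)_\zeta}\big).
\]
Put $n=\lambda q'(\lambda)/q(\lambda)$, which lies in $[1,C]$ because $q$ is a profile. Then
\[
(\eta^2)_\zeta=2n\eta^2\Big(\frac{\coth s}{2i}+\frac{B'}2\Big)=\frac{n\eta^2}{is}\,(1+O(\alpha+s)),
\]
with an absolute implied constant. Using \eqref{Hest} and $\eta^2|W'|^{-2}\approx\theta^2s^2$, we find, for $\alpha$ and $s$ small,
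\begin{equation}\label{fsign}
f=\frac{2n\eta^2}{s|W'|^2}\re\big[B'\overline{H'}(1+O(\alpha+s))\big]\ge\frac{\theta^2a}s\big(c\,s^2|b'|^2-C(\kappa+s)\big).
\end{equation}

\emph{Step 2: averaging.} Define
\[
\bar f(\xi,s)=\fint_{1/256}^1r\,f(\xi,rs)\,dr .
\]
Then $f-\bar f=\partial_s\fint_{1/256}^1\int_{rs}^sf(\xi,s')\,ds'\,dr$. So \eqref{divform} holds with $\bar f$ in place of $f$, and with a new field $V$ that obeys the same bounds as $V_0$.

On the segment over which we average, $\theta$ and $a$ vary by bounded factors, and a fixed proportion of the segment satisfies \eqref{lac}. The constants so far do not depend on $\kappa$. By \eqref{fsign}, we can fix $\kappa$ and $s_0$ so that
\[
\bar f\ge c\,\theta^2a/s\qquad\text{for }s\le s_0 .
\]

\emph{Step 3: a corrector.} Cut off $V$ smoothly between $s=s_0$ and $s=2s_0$. Let $g$ be the Green function of the upper half-plane, and define
\[
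\Phi(\zeta)=\frac1{2(d+4)}\int_{s'>0}\nabla_{\zeta'}\Big(\frac{g(\zeta,\zeta')}{s'}\Big)\cdot V(\zeta')\,d\xi'\,ds' .
\]
From $g=\frac1{4\pi}\log(1+4ss'/|\zeta-\zeta'|^2)$ we get
\[
\Big|\nabla_{\zeta'}\frac g{s'}\Big|\le\frac{Cs}{|\zeta-\zeta'|\,|\zeta-\overline{\zeta'}|^{2}} .
\]
Together with \eqref{aest} and $|V|\le C\eps^2a$, this gives $|\Phi|\le C\eps^2a$. The function $\Phi$ is $2\pi$-periodic in $\xi$, and $2(d+4)\,s\Delta_\zeta\Phi=\dv_\zeta V$. Interior estimates then give $s^j|\nabla_\zeta^j\Phi|\le C_j\eps^2a$. In the planar variable, for $s\le s_0$,
\[
L_2h-\Delta\Phi=\frac{\bar f}{2(d+4)\,s|W'|^2}\ge c\,\frac{\theta^2a}{\lambda^2}.
\]

By Lemma \ref{consistency}(2), $L(h+\Phi)$ differs from the left side by $O(\eps^2\theta^2a\lambda^{-2})$. When $d\ge3$, the terms with fewer derivatives add $O(a/\lambda)$. The first error is absorbed if $\eps$ is small.
\end{proof}

\subsection{Separation of the measures}

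\begin{proof}[Proof of Theorem \ref{sharp}]
Fix a small $\eps$. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
S=\sum_{k=1}^Nt_k^2\,\chi(16^ks),\qquad R=\sum_{k\ge1}a_k^2e^{-16^ks}.
\]
On the boundary, $S=T$ and $R\le CT$, while $\Phi=0$ because $a_k\to0$.

For small $s$ we have $|\nabla S|+|\nabla R|\le Ca/\lambda$, and $R''(s)\ge ca^2/s^2$. Lemma \ref{consistency}(2) and the bound $\eps^2t_k^2\le C\theta^2a_k$, valid where $s\approx16^{-k}$ and $k\le N$, give
\[
|LS|\le C\eps^{-2}\frac{\theta^2a}{\lambda^2},\qquad \min\{-LR,\ \Delta R\}\ge c\,\frac{a^2}{\lambda^2}.
\]
Let $c_1$ be a small multiple of $\eps^2$. Let $C_1$ be large and $0<\tau\le1/C_1$, and set
\[
\Psi=\tau(h+\Phi+c_1S)-C_1\tau^2R .
\]
Then $|\nabla\Psi|\le C\tau a/\lambda$, with $C$ independent of $C_1$ and $\tau$. By Lemma \ref{drift},
\[
e^{-\Psi}Le^\Psi\ge L\Psi-C\,\Gamma(\Psi)\ge(cC_1-C)\frac{\tau^2a^2}{\lambda^2}-C\frac{\tau a}\lambda .
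\]
Since $\lambda/a\le Cs^{1/4}$, the right side is nonnegative for $s\le s_1(\tau)$, once $C_1$ is fixed large enough. In the same way, $\exp(-\tau h-C_1\tau^2R)$ is superharmonic in $\Om$ for $s\le s_1(\tau)$.

Extend both exponents to $\Om$ by a cutoff in $s$. They are continuous on $\overline\Om$, and they are bounded with their derivatives on compact sets, uniformly in $N$. Lemma \ref{dirichlet}(3) and its classical counterpart give
\[
\int e^{\tau h}\,d\omega_\eta^x\le C'e^{-c_1\tau T+C\tau^2T},\qquad \int e^{-\tau h}\,d\omega^x\le C'e^{C\tau^2T}.
\]
Here $C'$ depends on $x$, $\eps$ and $\tau$, but not on $N$, and $C$ does not depend on $\tau$. Fix $\tau\le c_1/(4C)$ and let $E_N=\{h<-c_1T/2\}\subset\partial\Om$. By Chebyshev's inequality,
\begin{equation}\label{separate}
\omega^x(E_N)+\omega_\eta^x(\partial\Om\setminus E_N)\le2C'e^{-c_1\tau T/4}.
\end{equation}
The right side tends to zero as $N\to\infty$, so the measures are mutually singular.

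Now let $d=2$ and $q(r)=r$. Then $t_k=1$ and $T=N$. On the boundary, $h=c_\kappa Z_N+O(1)$, where $c_\kappa>0$ and $Z_N(\xi)=\sum_{k\le N}\cos(16^k\xi)$. By \eqref{separate} and the Borel--Cantelli lemma, $\omega_\eta^x$-almost every point $W(\xi)$ satisfies $Z_N(\xi)\le-cN$ for all large $N$.

Divide $[0,2\pi)$ into $16^N$ equal intervals, and consider one that contains a point where $Z_N\le-cN$. Above this interval, for $s\le16^{-N}$,
\[
|W'|\le Ce^{-c\alpha N}(16^{-N}/s)^{C\alpha}.
\]
As $C\alpha<1$, the image of the interval has diameter at most $C16^{-N}e^{-c\alpha N}$. There are at most $16^N$ such intervals. So $\omega_\eta^x$ is carried by a set of dimension at most $\log16/(\log16+c\alpha)<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If (1) holds, then $I(\eps q(\lambda))\le C\eps^4$. Theorem \ref{main} gives (2) and (3), with the stated rate. If (1) fails, Theorem \ref{sharp} rules out both.
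\end{proof}

\section{Application: the Dirichlet problem with \texorpdfstring{$L^p$}{Lp} data}\label{appl}

Let $\sigma$ be the restriction of $\mathcal H^{d-1}$ to $\partial\Om$. We assume that the boundary is \emph{Ahlfors regular}, meaning that $\sigma(B(\xi,r))\approx r^{d-1}$ for $\xi\in\partial\Om$ and $r<\diam\Om$. The domain has \emph{interior corkscrews} if each such ball contains a point of $\Om$ with $\delta\ge cr$. For $\xi\in\partial\Om$, put
\[
\mathcal Nu(\xi)=\sup\{|u(x)|:\ |x-\xi|<4\delta(x)\}.
\]
The Dirichlet problem is \emph{solvable in $L^p$} if, for each $f\in L^p(\sigma)$, the solution $u(x)=\int f\,d\omega_\eta^x$ is defined, converges nontangentially to $f$ almost everywhere, and satisfies $\|\mathcal Nu\|_{L^p}\le C\|f\|_{L^p}$.

We use three results about the Laplacian. We refer to \cite{AHMMT} for the definitions of uniform rectifiability, of weak-$A_\infty$, and of the weak local John condition. The last asks that each point of $\Om$ be joined by nontangential curves to a fixed proportion of the nearby boundary.

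\begin{itemize}
\item[(a)] On a bounded Lipschitz domain, the Dirichlet problem is solvable in $L^{p_0}$ for some $p_0<2$ \cite{Dah}.
\item[(b)] Under the hypotheses of Theorem \ref{Lp}(2), the following are equivalent \cite{AHMMT}: solvability in some $L^p$; the local weak-$A_\infty$ property of harmonic measure; uniform rectifiability together with the weak local John condition.
\item[(c)] Let $\Delta_x=\partial\Om\cap B(x,10\delta(x))$. Then $\omega^x(\Delta_x)\ge c_0>0$ \cite{Bou}. Harmonic measure is locally weak-$A_\infty$ if there is $c>0$ such that $\omega^x(F)\ge c$ whenever $F\subset\Delta_x$ and $\sigma(\Delta_x\setminus F)\le c\,\sigma(\Delta_x)$ \cite{BL}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Lp}]
Suppose the problem for the Laplacian is solvable in $L^{p_0}$, and let $p>p_0$. Let $h$ be the harmonic function with data $|f|^{p/p_0}$. By Theorem \ref{main}(2), $|u|\le Ch^{p_0/p}$. Therefore
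\[
\|\mathcal Nu\|_{L^p}^p\le C\|\mathcal Nh\|_{L^{p_0}}^{p_0}\le C\|f\|_{L^p}^p .
\]
Every point $\xi$ of an Ahlfors regular boundary is regular for the Laplacian. If $f$ is continuous, Theorem \ref{main}(2) applied to $|f-f(\xi)|$ shows that $u(x)\to f(\xi)$ as $x\to\xi$. Nontangential convergence for general $f$ follows by density. So the nonlocal problem is solvable in $L^p$. With (a) and (b), this proves (1) and the sufficiency in (2).

Conversely, suppose the nonlocal problem is solvable in $L^p$. Each $y\in\Om$ lies in the approach regions of a set of boundary points of measure at least $c\,\delta(y)^{d-1}$. Taking $f=\one_E$, we get
\[
\omega_\eta^y(E)\le C\Big(\frac{\sigma(E)}{\sigma(\Delta_x)}\Big)^{1/p}\qquad\text{for }|y-x|<\delta(x)/2 .
\]
We saw in the proof of Theorem \ref{main} that Proposition \ref{small}(1) holds for $\eta$. Hence $\omega^x(E)\le c_0/2$ whenever $\sigma(E)/\sigma(\Delta_x)$ is below a fixed constant. Taking $E=\Delta_x\setminus F$ verifies the criterion in (c), and (b) gives the geometric conclusion.
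\end{proof}

\section{Conclusion}

For smooth horizons, the condition $\int_0^1(q(r)/r)^4\,dr/r<\infty$ decides whether a heterogeneously localized model imposes Dirichlet data on the same parts of the boundary as the Laplacian, on every bounded domain. When it holds, the model also approximates the classical problem uniformly over bounded data and inherits its $L^p$ theory. The linear rate supports a trace theorem, but it fails this condition.

The results have three limits. First, they concern the quadratic energy that is consistent with the Laplacian, which is the case $p=2$, $s=1$ of \cite{DMT}. Nonlinear, weighted and vector-valued energies are not treated. Second, the horizon is built from a smooth distance. For the Euclidean distance, the cancellation in Lemma \ref{consistency} fails at the ridges of $\delta$, and the sharp rate is not determined here. Third, the domain in Theorem \ref{sharp} is a fractal, and the behavior of the linear rate on Lipschitz domains is not addressed.

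\end{document}
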